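\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Sbs}{\mathbf{SbStat}}
\newcommand{\Fins}{\mathbf{FinStat}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\mon}{\mathbin{\tilde{\circ}}}
\newcommand{\RE}{\mathit{RE}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[A classification of relative entropy functors]{A classification of relative entropy functors on standard Borel spaces}
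\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gagn\'e and Panangaden proved that a functor from $\Sbs$ to $[0,\infty]$ is a multiple of relative entropy if it is lower semicontinuous, convex linear and zero on optimal hypotheses. We drop the first two conditions, weaken the third to finiteness, and determine all the resulting functors. Up to a coboundary, each applies a trace to the log-likelihood ratio, on a domain described by an ideal of random variables. It follows that functoriality alone characterizes relative entropy, up to scale and coboundaries, on the morphisms where it is finite. Singular traces give further functors, which agree with relative entropy on finite sets but take different finite values on countable ones.
\end{abstract}

\maketitle

\section{Introduction}

This paper connects two lines of work. One is the categorical description of relative entropy~\cite{BF14,GP23}. The other is the theory of singular traces~\cite{Dix66,DPSS98}. We show that the second accounts for the freedom that appears in the first when its regularity assumptions are removed.

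Baez and Fritz~\cite{BF14}, building on ideas of Petz~\cite{Pet92}, regard relative entropy as a functor $\RE$ on a category whose morphisms consist of a measurement and a hypothesis. They prove that on finite sets the multiples of $\RE$ are the only functors to $[0,\infty]$ that are lower semicontinuous, convex linear, and zero when the hypothesis is optimal. Gagn\'e and Panangaden~\cite{GP23} prove the same for the category $\Sbs$ built on standard Borel spaces.

Several related theorems use other hypotheses. Leinster~\cite{Lei19} treats absolutely continuous pairs on finite sets. He needs only measurability in place of semicontinuity, but his chain rule has convex linearity built in. Mu, Pomatto, Strack and Tamuz~\cite{MPST21} show that a finite, additive divergence satisfying data processing is a mixture of R\'enyi divergences on pairs with bounded log-likelihood ratio. Most recently, Longo~\cite{Lon26} has characterized Araki's relative entropy on arbitrary von Neumann algebras, among non-degenerate divergences, by monotonicity, the conditional expectation identity and lower semicontinuity in each argument. He needs no analogue of convex linearity. In both \cite{GP23} and \cite{Lon26}, semicontinuity is what controls unbounded likelihood ratios.

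A trace, for us, is an additive functional of non-negative random variables that depends only on their laws. Expectation is one example. Dixmier's construction~\cite{Dix66} gives others, which vanish on all bounded variables; on function spaces they are studied as symmetric functionals~\cite{DPSS98}. Dykema, Sukochev and Zanin~\cite{DSZ17} apply such traces to logarithms of operators to obtain determinants, and our formula has a similar shape.

Our contribution is a classification of all functors $F:\Sbs\to[0,\infty]$ that are finite on optimal hypotheses (Theorem~\ref{main}). We assume no continuity, measurability or convexity. Each such functor is uniquely a sum
\[ F=\RE_{\tau,N}+\partial\phi. \]
Here $\RE_{\tau,N}$ is relative entropy with the expectation replaced by a trace $\tau$, and with a domain of finiteness restricted by an ideal $N$. The coboundary $\partial\phi$ depends only on the source and target of a morphism. We determine exactly which $\tau$, $N$ and $\phi$ occur.

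Three consequences follow. First, a functor that is finite wherever $\RE$ is finite equals $c\RE+\partial\phi$ on those morphisms, and on all morphisms if $c>0$ (Corollary~\ref{finite}). None of the three conditions of \cite{GP23} is needed for this. Second, among normalized functors that vanish on optimal hypotheses, any one of finiteness, convex linearity and lower semicontinuity singles out $\RE$ (Corollary~\ref{anyone}); the last of these is a commutative counterpart of Longo's theorem. Third, one might hope that a functor vanishing on optimal hypotheses is a multiple of $\RE$ wherever it is finite. This is true on finite sets (Corollary~\ref{finstat}) and false on countable ones (Example~\ref{dixmier}).

\section{Background}

We use standard measure-theoretic probability, as found in~\cite{Kal02}. All spaces are standard Borel and all functions are Borel. A \emph{random variable} takes values in $[-\infty,\infty]$, and relations between random variables are meant almost surely. We enlarge probability spaces freely by independent randomness. The letters $\xi,\xi'$ always denote independent exponential variables of mean $1$, independent of the other variables under discussion. We put $0\cdot\infty=0$.

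\subsection{Kernels and disintegration}

Write $\Gamma(X)$ for the space of probability measures on $X$, and $f_*p$ for the image of $p$ under $f$. A \emph{kernel} is a measurable map $s:Y\to\Gamma(X)$. For $t\in\Gamma(Y)$ we put $s\mon t=\int s_y\,\dee t(y)$, and kernels are composed by the same formula. The disintegration theorem says that for $f:X\to Y$, $p\in\Gamma(X)$ and $q=f_*p$, there is a kernel $y\mapsto p_y$ such that $p=\int p_y\,\dee q(y)$ and $p_y(f^{-1}(y))=1$ for $q$-almost every $y$.

\subsection{Log-likelihood ratios}

Let $p,r\in\Gamma(X)$ have densities $p',r'$ with respect to some measure. The function
\[ \ell_{p,r}=\log(p'/r') \]
is defined $(p+r)$-almost everywhere. Under $p$, it is the unique $(-\infty,\infty]$-valued variable $\ell$ such that $r=e^{-\ell}p+r^\perp$ with $r^\perp$ a positive measure singular to $p$. The measures are equivalent, written $p\sim r$, exactly when $\ell$ is finite $(p+r)$-almost everywhere. This holds if and only if $\ell$ is finite under $p$ and $\E_pe^{-\ell}=1$. The relative entropy is
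\[ S(p,r)=\E_p\,\ell_{p,r}\in[0,\infty]. \]
It is jointly convex and vanishes only when $p=r$. The negative part $\ell^-$ is always $p$-integrable.

\subsection{Traces and ideals}

Let $\cR$ be the class of random variables with values in $[0,\infty]$.

\begin{defi}
A \emph{trace} is a map $\tau:\cR\to[0,\infty]$ such that $\tau(U)$ depends only on the law of $U$, $\tau(0)=0$, and $\tau(U+V)=\tau(U)+\tau(V)$. An \emph{ideal} is a class $N\subseteq\cR$ such that membership depends only on the law, $0\in N$, and $U+V\in N$ if and only if both $U\in N$ and $V\in N$.
\end{defi}

When a function $U$ on $X$ is regarded as a random variable under $p$, we write $\tau_p(U)$ and $U\in N_p$. An additive function $g:[0,1]\to[0,\infty]$ with $g(0)=0$ is monotone, and therefore
\begin{equation}\label{cauchy}
g(a)=a\,g(1).
\end{equation}

\begin{lem}\label{trace}
Let $\tau$ be a trace and $c=\tau(1)$.
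\begin{enumerate}
\item $\tau$ is monotone and positively homogeneous, and $\tau(U\one_A)=\P(A)\tau(U)$ if the event $A$ is independent of $U$.
\item If $0<k<\infty$ and $\P(U>u)\le k\,\P(V>u)$ for all $u>0$, then $\tau(U)\le k\,\tau(V)$.
\item $\tau(U)\ge c\,\E U$, with equality if $\inf_n\tau((U-n)^+)=0$, and in particular if $U$ is bounded.
\item If $\tau(U)<\infty$ for some $U$ with $\P(U=\infty)>0$, then $\tau=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $U\le V$ then $V=U+W$ for some $W\in\cR$, so $\tau$ is monotone. For the rest of (1), apply \eqref{cauchy} to $a\mapsto\tau(aU)$ and to $a\mapsto\tau(U\one_{\{\theta<a\}})$, where $\theta$ is uniform on $[0,1]$ and independent of $U$.

In (2) with $k=1$, we can couple the variables so that $U\le V$. For $k>1$ multiply $U$ by the indicator of an independent event of probability $1/k$. For $k<1$ multiply $V$ by the indicator of an independent event of probability $k$.

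By (1), $\tau=c\,\E$ on finite variables with finitely many values, and by monotonicity the same holds on bounded variables. Hence $\tau(U)=c\,\E(U\wedge n)+\tau((U-n)^+)$, which gives (3). In (4) we have $\P(U=\infty)\tau(\infty)\le\tau(U)<\infty$ and $\tau(\infty)=2\tau(\infty)$, so $\tau(\infty)=0$.
\end{proof}

The function that is $0$ on an ideal and $\infty$ elsewhere is a trace. So ideals are closed under the tail domination in (2), every ideal other than $\{0\}$ contains the bounded variables, and every ideal other than $\cR$ consists of finite variables.

\section{The categorical setting}

We first recall the categories of \cite{BF14,GP23}, and then rewrite functors as functions of two measures.

\begin{defi}
The category $\Sbs$ has
\begin{itemize}
\item \textbf{Objects}: pairs $(X,p)$ with $X$ standard Borel and $p\in\Gamma(X)$.
\item \textbf{Morphisms}: from $(X,p)$ to $(Y,q)$, pairs $(f,s)$ of a map $f:X\to Y$ with $f_*p=q$ and a kernel $s:Y\to\Gamma(X)$ with $f_*s_y=\delta_y$ for every $y$.\footnote{We impose this for every $y$, not just almost every $y$. This is the convention of \cite{BF14}, and it is the form used in \cite{GP23} to show that morphisms compose.}
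\end{itemize}
Composition is $(g,t)\circ(f,s)=(g\circ f,s\mon t)$. The hypothesis $s$ is \emph{optimal} if $p=s\mon q$. Morphisms with optimal hypothesis form the subcategory $\FP$, and the finite spaces form the full subcategory $\Fins$.
\end{defi}

We view $[0,\infty]$ as a one-object category under addition, and ``functor'' will mean a functor into it. Relative entropy is the functor $\RE(f,s)=S(p,s\mon q)$. The morphisms from $(X,p)$ to the one-point object $(1,\delta)$ correspond to measures $r\in\Gamma(X)$; we denote them by $(!_p,r)$.

\begin{defi}[\cite{GP23}]
A functor $F$ is \emph{lower semicontinuous} if $F(!_p,r)\le\liminf_nF(!_{p_n},r_n)$ whenever $p_n\to p$ and $r_n\to r$ setwise. It is \emph{convex linear} if $F(f,s)=\int_YF((f,s)_y)\,\dee q(y)$, where $(f,s)_y:(f^{-1}(y),p_y)\to(\{y\},\delta_y)$ has hypothesis $s_y$.
\end{defi}

The functor $\RE$ has both properties~\cite{GP23}.

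\begin{defi}
A \emph{potential} assigns a number $\phi(X,p)\in[0,\infty)$ to each object, so that $\phi(1,\delta)=0$ and $\phi(X,p)\ge\phi(Y,q)$ whenever there is a morphism $(X,p)\to(Y,q)$. Its \emph{coboundary} is the functor $\partial\phi(f,s)=\phi(X,p)-\phi(Y,q)$.
\end{defi}

For example, $1-\sum_xp(\{x\})^2$ is a potential.

\begin{defi}
A \emph{divergence} assigns a value $D(p,r)\in(-\infty,\infty]$ to each pair of probability measures on a common space, so that $D(p,p)=0$ and
\begin{equation}\label{chain}
D(p,s\mon t)=D(p,s\mon q)+D(q,t)
\end{equation}
for every morphism $(f,s):(X,p)\to(Y,q)$ and every $t\in\Gamma(Y)$.
\end{defi}

By \eqref{chain}, a non-negative divergence defines a functor $(f,s)\mapsto D(p,s\mon q)$ that vanishes on $\FP$. Conversely, we have the following.

\begin{prop}\label{split}
Let $F$ be a functor that is finite on $\FP$. Put $\phi(X,p)=F(!_p,p)$ and $D(p,r)=F(!_p,r)-\phi(X,p)$. Then $\phi$ is a potential, $D$ is a divergence, and
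\begin{equation}\label{decomp}
F(f,s)=D(p,s\mon q)+\partial\phi(f,s).
\end{equation}
\end{prop}

\begin{proof}
Since $(!_q,t)\circ(f,s)=(!_p,s\mon t)$, we have
\[ D(p,s\mon t)+\phi(X,p)=F(f,s)+D(q,t)+\phi(Y,q). \]
Taking $t=q$ gives \eqref{decomp}, and substituting back gives \eqref{chain}. Given any morphism $(f,s)$, disintegrate $p$ along $f$, and replace $p_y$ by $s_y$ on the null set where $p_y$ is not carried by the fibre. This produces an optimal hypothesis $s'$ for $f$, and $\phi(X,p)-\phi(Y,q)=F(f,s')\ge0$. Finally, $\phi(1,\delta)$ is the value of $F$ on an identity, so it is $0$.
\end{proof}

\section{Relative entropy functors}

We now construct the functors that occur in the classification.

\begin{defi}
A trace $\tau$ and an ideal $N$ form an \emph{admissible pair} if, for all $U,V\in\cR$,
\begin{itemize}
\item[(A1)] $\tau(U)<\infty$ implies $U\in N$;
\item[(A2)] $U\in N$ implies $\tau(U\wedge\xi)<\infty$;
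\item[(A3)] $U\in N$ and $V\one_{\{\xi>U\}}\in N$ together imply $V\in N$.
\end{itemize}
For such a pair, and with $\ell=\ell_{p,r}$, we put
\[ D_{\tau,N}(p,r)=\begin{cases}\tau_p(\ell^+)-\tau_p(\ell^-)&\text{if }\ell^-\in N_r,\\ \infty&\text{otherwise,}\end{cases}
\qquad \RE_{\tau,N}(f,s)=D_{\tau,N}(p,s\mon q). \]
\end{defi}

Note that the trace is taken under $p$, while membership of the ideal is tested under $r$. The pair $(\tau,\cR)$ is admissible exactly when $\tau(\xi)<\infty$, and $\RE_{\E,\cR}=\RE$. In the rest of this section $(\tau,N)$ is admissible, $c=\tau(1)$ and $D=D_{\tau,N}$. The first lemma shows that $D$ is well defined and non-negative.

\begin{lem}\label{welldef}
If $\ell^-\in N_r$ then $\tau_p(\ell^-)=c\,\E_p\ell^-<\infty$. Moreover $D\ge cS$, with equality when $\ell$ is bounded $(p+r)$-almost everywhere. If $c=\infty$, then $(\tau,N)=(\infty\cdot\E,\{0\})$ and $D=\infty\cdot S$.
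\end{lem}

\begin{proof}
Let $U$ have the law of $\ell^-$ under $r$. We have $p=e^{\ell}r$ on $\{\ell<\infty\}$, so for $n\ge0$ and $u>0$,
\[ p(\ell^->n+u)\le e^{-n-u}\,r(\ell^->u)=e^{-n}\,\P(U\wedge\xi>u). \]
Thus $\tau_p((\ell^--n)^+)\le e^{-n}\tau(U\wedge\xi)$ by Lemma~\ref{trace}(2). The first claim now follows from (A2) and Lemma~\ref{trace}(3).

If $c<\infty$, then $N$ contains the bounded variables by (A1), and the second claim follows from Lemma~\ref{trace}(3). If $c=\infty$, then $\tau=\infty\cdot\E$, so $N=\{0\}$ by (A2). In that case $\ell^-\in N_r$ means $r\le p$, that is, $r=p$.
\end{proof}

Two more lemmas are needed for functoriality.

\begin{lem}\label{sum}
Let $(f,s):(X,p)\to(Y,q)$ be a morphism and $t\in\Gamma(Y)$. Put $m=s\mon q$ and $r=s\mon t$. Then $\ell_{q,t}\circ f$ is a version of $\ell_{m,r}$, and $\ell_{p,r}=\ell_{q,t}\circ f+\ell_{p,m}$ holds $p$-almost everywhere.
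\end{lem}

\begin{proof}
If $q,t$ have densities $q',t'$ with respect to a probability measure $\nu$, then $m,r$ have densities $q'\circ f$ and $t'\circ f$ with respect to $s\mon\nu$. This proves the first claim.

Let $p',m',r'$ be densities with respect to $p+m+r$. At $p$-almost every point, $p'>0$ and $\ell_{q,t}\circ f>-\infty$. Where $m'=r'=0$, both sides of the identity are $\infty$. Elsewhere $\log(m'/r')=\ell_{q,t}\circ f>-\infty$, so $m'>0$ and the identity is immediate.
\end{proof}

\begin{lem}\label{change}
If $\mu\sim\nu$ and $\ell_{\mu,\nu}^+\in N_\mu$, then $N_\nu\subseteq N_\mu$.
\end{lem}

\begin{proof}
Put $U=\ell_{\mu,\nu}^+$, so that $e^{-U}\mu\le\nu$, and let $V\in N_\nu$. Under $\mu$, the variable $V\one_{\{\xi>U\}}$ exceeds $v>0$ with probability $\int_{\{V>v\}}e^{-U}\dee\mu\le\nu(V>v)$. It therefore lies in $N$, and (A3) gives $V\in N_\mu$.
\end{proof}

\begin{thm}[Functoriality]\label{func}
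For every admissible pair, $\RE_{\tau,N}$ is a functor that vanishes on $\FP$.
\end{thm}

\begin{proof}
In the notation of Lemma~\ref{sum}, we must show that $D(p,r)=D(p,m)+D(q,t)$. Put $\ell=\ell_{p,r}$, $\ell_1=\ell_{q,t}\circ f$ and $\ell_2=\ell_{p,m}$. The map $f$ carries $p$ and $m$ to $q$, and carries $r$ to $t$. Under $p$ we have
\begin{equation}\label{parts}
\ell^++\ell_1^-+\ell_2^-=\ell^-+\ell_1^++\ell_2^+.
\end{equation}

\case{Case I: $c=\infty$.} Here $D=\infty\cdot S$, and $p=r$ holds if and only if $p=m$ and $q=t$.

\case{Case II: $N=\cR$.} The three negative parts in \eqref{parts} have finite trace by Lemma~\ref{welldef}. Apply $\tau_p$ and subtract them.

\case{Case III: $c<\infty$ and $N\ne\cR$.} If all three values of $D$ are finite, we conclude from \eqref{parts} as before. So it suffices to prove that $D(p,r)$ is finite if and only if $D(p,m)$ and $D(q,t)$ are. Members of $N$ are finite variables, so by (A1), $D$ can be finite only on equivalent measures.

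Suppose that $D(p,m)$ and $D(q,t)$ are finite. Then $p\sim m\sim r$, and $\tau_p(\ell^+)\le\tau_p(\ell_1^+)+\tau_p(\ell_2^+)<\infty$. Since $\ell_{r,m}^+=\ell_1^-\in N_r$, Lemma~\ref{change} gives $\ell_2^-\in N_m\subseteq N_r$. As $\ell^-\le\ell_1^-+\ell_2^-$, we get $\ell^-\in N_r$. So $D(p,r)$ is finite.

Conversely, suppose that $D(p,r)$ is finite. Then $p\sim r$, hence $q\sim t$, hence $m\sim r$. The measures $e^{-\ell_2}p=m$ and $e^{\ell_2}r=e^{-\ell_1}p$ have images $q$ and $t$ under $f$, so
\[ \E_p[e^{-\ell_2}\mid f]=1,\qquad \E_r[e^{\ell_2}\mid f]=1. \]
By Markov's inequality, $p(\ell_2\ge-\log2\mid f)\ge\frac12$ and $r(\ell_2\le\log2\mid f)\ge\frac12$. Since $\ell_1$ is a function of $f$, for all $u>0$ we obtain
\[ p(\ell_1^+>u)\le2\,p(\ell^++\log2>u),\qquad r(\ell_1^->u)\le2\,r(\ell^-+\log2>u). \]
Therefore $\tau_p(\ell_1^+)<\infty$ and $\ell_1^-\in N_r$, so $D(q,t)$ is finite.

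By Lemma~\ref{welldef} it follows that $\tau_p(\ell_1^-)<\infty$, and so $\tau_p(\ell_2^+)\le\tau_p(\ell^+)+\tau_p(\ell_1^-)<\infty$. Also $\ell_{m,r}^+=\ell_1^+\in N_m$ by (A1), so Lemma~\ref{change} gives $\ell^-\in N_r\subseteq N_m$. As $\ell_2^-\le\ell^-+\ell_1^+$, we get $\ell_2^-\in N_m$. So $D(p,m)$ is finite.
\end{proof}

\subsection{Recovering the pair}

Let $U\in\cR$ be defined on $(\Omega,\P)$. On $\Omega\times\{0,1\}$, let $\alpha$ and $\beta$ have first marginal $\P$, and let the conditional laws of the second coordinate be $(\frac12,\frac12)$ and $(\frac12e^{-U},1-\frac12e^{-U})$, respectively. We call $(\alpha,\beta)$ the \emph{test pair} of $U$. The function $\ell_{\alpha,\beta}$ equals $U$ on $\Omega\times\{0\}$ and $-\log(2-e^{-U})\in[-\log2,0]$ on $\Omega\times\{1\}$. Hence $S(\beta,\alpha)\le\log2$, and if $c<\infty$ then
\begin{equation}\label{test}
D(\alpha,\beta)=\tfrac12\tau(U)-\tfrac c2\,\E\log(2-e^{-U}),\qquad D(\beta,\alpha)<\infty\iff U\in N.
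\end{equation}

\begin{prop}\label{inj}
Distinct admissible pairs give distinct functors.
\end{prop}

\begin{proof}
By Lemma~\ref{welldef}, $D$ determines $c$, and it determines the pair if $c=\infty$. If $c<\infty$, use \eqref{test}.
\end{proof}

\subsection{Examples}

\begin{exa}\label{supports}
Let $I_\ll(f,s)$ be $0$ if $p\ll s\mon q$ and $\infty$ otherwise, and define $I_\sim$ likewise from $p\sim s\mon q$. For $c<\infty$, let $\tau_c$ be $c\,\E$ on finite variables and $\infty$ on the others. Taking for $N$ the ideal of finite variables gives $\RE_{\tau_c,N}=c\RE+I_\sim$. The pair $(\tau_0,\cR)$ gives $I_\ll$. Baez and Fritz~\cite{BF14} used a $\{0,\infty\}$-valued functor of this kind to show that semicontinuity cannot simply be omitted from their theorem.
\end{exa}

\begin{exa}\label{dixmier}
We follow Dixmier's construction~\cite{Dix66}. Realize $U\in\cR$ on an atomless space, and put $K_U(t)=\sup\{\E[U\one_A]:\P(A)\le t\}$. This is the integral over $[0,t]$ of the decreasing rearrangement of $U$, so it depends only on the law. From the definition,
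\[ K_{U+V}(t)\le K_U(t)+K_V(t)\le K_{U+V}(2t). \]
Fix a Banach limit. Let $\sigma(U)$ be its value on the sequence $nK_U(2^{-n})$ if that sequence is bounded, and let $\sigma(U)=\infty$ otherwise. The displayed inequalities and shift invariance show that $\sigma$ is a trace. Since $K_\xi(t)=t(1-\log t)$, we have $\sigma(\xi)=0$. So $(\E+\sigma,\cR)$ is admissible. Its functor $F$ agrees with $\RE$ on $\Fins$, because $\sigma$ vanishes on bounded variables.

On $\{0,1,2,\dots\}$, put $p(k)=2^{-k}$ and $r(k)=2^{-k}\exp(-2^k/k^2)$ for $k\ge1$, and give the remaining mass of $r$ to $0$. Then $\ell(k)=2^k/k^2$, and under $p$ we have $K_\ell(2^{-n})=\sum_{k>n}k^{-2}$ for large $n$. Hence
\[ \RE(!_p,r)=\frac{\pi^2}{6},\qquad F(!_p,r)=\frac{\pi^2}{6}+1. \]
\end{exa}

\begin{exa}
Let $N$ consist of the $U$ with $\E e^{\epsilon U}<\infty$ for some $\epsilon>0$, and let $\tau$ be $\E$ on $N$ and $\infty$ elsewhere. Conditions (A1) and (A2) are clear. For (A3), apply H\"older's inequality to $e^{a\epsilon V}=(e^{\epsilon V-U})^ae^{aU}$ with $a>0$ small. The resulting divergence equals $S(p,r)$ if $p\sim r$ and $\int(\dee p/\dee r)^a\,\dee r<\infty$ for all $a$ in a neighbourhood of $[0,1]$, and it is infinite otherwise. Its domain is the relation of being joined by an open exponential arc~\cite{CP07}. The same trace is also admissible with the ideal of finite variables and with $\cR$, so the trace does not determine the ideal.
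\end{exa}

\section{Uniqueness}

We show that there are no functors other than those already found. Until Theorem~\ref{main}, $F$ is a functor on $\Sbs$ that is finite on $\FP$, and $D$ and $\phi$ are as in Proposition~\ref{split}.

\subsection{Reduction to random variables}

Let $\cL$ be the class of $(-\infty,\infty]$-valued variables $L$ with $\E e^{-L}\le1$.

\begin{lem}\label{Phi}
There is a map $\Phi:\cL\to[0,\infty]$, depending only on the law, with the following properties.
\begin{enumerate}
\item $D(p,r)=\Phi(\ell_{p,r})$, where $\ell_{p,r}$ is regarded as a variable under $p$.
\item If $L,M\in\cL$ and $\E[e^{-M}\mid L]\le1$, then $\Phi(L+M)=\Phi(L)+\Phi(M)$.
\item $\Phi$ is an affine function of the law.
\end{enumerate}
\end{lem}

\begin{proof}
Put $T=[-\infty,\infty]$. For the law $\mu$ of a variable in $\cL$, define
\[ \hat\mu=e^{-u}\mu+\Big(1-\int e^{-u}\,\dee\mu(u)\Big)\delta_{-\infty}\in\Gamma(T). \]
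If $L$ has law $\mu$, we set $\Phi(L)=D(\mu,\hat\mu)$. Non-negativity is proved after (2).

(1) Whenever $f_*s_y=\delta_y$ for all $y$, equation \eqref{chain} with $p=s\mon q$ gives
\begin{equation}\label{suff}
D(s\mon q,s\mon t)=D(q,t).
\end{equation}
Let $\ell=\ell_{p,r}$, and let $\tilde p,\tilde r$ be the images of $p,r$ in $X\times T$ under $x\mapsto(x,\ell(x))$. Applying \eqref{suff} to the first projection gives $D(\tilde p,\tilde r)=D(p,r)$. The densities of $\tilde p$ and $\tilde r$ with respect to $\frac12(\tilde p+\tilde r)$ are $2/(1+e^{-u})$ and $2/(1+e^{u})$, which depend only on the second coordinate $u$. So a disintegration $u\mapsto k_u\otimes\delta_u$ of $\frac12(\tilde p+\tilde r)$ along the second projection disintegrates both measures. By \eqref{suff} again, $D(\tilde p,\tilde r)=D(\ell_*p,\ell_*r)$. Finally, $\ell_*r=\widehat{\ell_*p}$.

(2) Let $p$ be the law of $(L,M)$ on $T\times T$, let $f$ be the first projection, and put $q=f_*p$ and $t=\hat q$. Let $\mu_u$ be the conditional law of $M$ given $L=u$. After replacing $\mu_u$ by $\delta_0$ on a null set, $\hat\mu_u$ is defined for every $u$. Put $s_u=\delta_u\otimes\hat\mu_u$. Up to measures carried by the $p$-null set where a coordinate is $-\infty$, we have $s\mon q=e^{-v}p$ and $s\mon t=e^{-u-v}p$, where $(u,v)$ are the coordinates. By (1), the chain rule \eqref{chain} for these data is the required identity.

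To see that $\Phi\ge0$, let $p$ be Lebesgue measure on $[0,1]$, regarded as a measure on $X=[0,1]\cup\{2\}$. Every $L\in\cL$ can be realized under $p$, and it is then $\ell_{p,r}$ for $r=e^{-L}p+(1-\E e^{-L})\delta_2$. So $\Phi\ge-\phi(X,p)$ on all of $\cL$. Applying this to a sum of $n$ independent copies of $L$ gives $n\Phi(L)\ge-\phi(X,p)$ for every $n$.

(3) Let $L_0,L_1\in\cL$ and a uniform variable $\theta$ be independent. For disjoint intervals $A$ and $B$, part (2) gives
\[ \Phi(L_0\one_{\{\theta\in A\}}+L_1\one_{\{\theta\in B\}})=\Phi(L_0\one_{\{\theta\in A\}})+\Phi(L_1\one_{\{\theta\in B\}}). \]
Taking $L_0$ and $L_1$ with the same law shows that $a\mapsto\Phi(L_0\one_{\{\theta<a\}})$ is additive, so it equals $a\Phi(L_0)$ by \eqref{cauchy}. For general $L_0,L_1$, take $A=[0,a)$ and $B=[a,1]$.
\end{proof}

By (2), the restriction of $\Phi$ to $\cR$ is a trace. Adding a non-negative variable in (2) amounts to letting the hypothesis waste mass on an outcome that never occurs, a device that we take from \cite{BF14,Lei19}. It settles the classification quickly when $\Phi(1)$ is finite.

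\begin{prop}\label{easy}
Suppose $\Phi(1)<\infty$, and let $\tau$ be the restriction of $\Phi$ to $\cR$. Then $(\tau,\cR)$ is admissible and $D=D_{\tau,\cR}$.
\end{prop}

\begin{proof}
The variable $L=\log2-\xi/2$ satisfies $\E e^{-L}=1$, and $\Phi(L)+\tau(\xi/2)=\tau(\log2)<\infty$. So $\tau(\xi)<\infty$ and the pair is admissible. For any $p,r$ we have $\Phi(\ell)+\tau_p(\ell^-)=\tau_p(\ell^+)$, and $\tau_p(\ell^-)$ is finite by Lemma~\ref{welldef}.
\end{proof}

When $\Phi(1)=\infty$, this restriction carries no information, and the trace has to be found in another way.

\subsection{Bounded variables}

Call $L$ \emph{exact} if it is finite and $\E e^{-L}=1$. Call a variable \emph{simple} if it takes finitely many values.

\begin{lem}\label{bounded}
Suppose $\Phi(1)=\infty$. Then $\Phi$ is infinite on variables that are not exact. Moreover, there is $c\in[0,\infty]$ such that $\Phi(L)\ge c\,\E L$ for all exact $L$, with equality when $L$ is bounded.
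\end{lem}

\begin{proof}
By Lemma~\ref{trace}(3), $\Phi$ is infinite on every non-zero member of $\cR$. If $\E e^{-L}<1$, then $L-a\in\cL$ for some $a>0$, and $\Phi(L)=\Phi(L-a)+\Phi(a)=\infty$. If $\P(L=\infty)>0$, then $\Phi(L)=\Phi(L+\one_{\{L=\infty\}})=\infty$. This proves the first claim.

For strictly positive $W$ of mean $1$, write $\Psi(W)=\Phi(-\log W)$. Let $G$ be any random variable. Factoring $W$ as $\E[W\mid G]$ times $W/\E[W\mid G]$, Lemma~\ref{Phi}(2) gives
\begin{equation}\label{dpi}
\Psi(\E[W\mid G])\le\Psi(W).
\end{equation}
If $\Psi$ is infinite on all non-constant $W$, take $c=\infty$. So assume that $\Psi(W_1)<\infty$ for some non-constant $W_1$.

\case{Step 1: $\Psi$ is finite on simple variables.} Let $W_n$ be a product of $n$ independent copies of $W_1$, so that $\Psi(W_n)<\infty$. Both $\P(W_n>1)$ and $\E[W_n\one_{\{W_n\le1\}}]$ are at most $\E\sqrt{W_n}=(\E\sqrt{W_1})^n$, which tends to $0$. So the conditional expectation of $W_n$ given $\one_{\{W_n>1\}}$ takes two values $a_n\to0$ and $b_n\to\infty$. It has finite $\Psi$ by \eqref{dpi}.

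A simple $W$ lies in $[a_n,b_n]$ for large $n$. Round it randomly to a variable $W'\in\{a_n,b_n\}$ with $\E[W'\mid W]=W$. Only one law on $\{a_n,b_n\}$ has mean $1$, so $\Psi(W)\le\Psi(W')<\infty$.

\case{Step 2: the formula for simple variables.} We now know that $\Psi$ is a real affine function on the convex set of finitely supported laws of mean $1$. That set lies in the hyperplane of total mass $1$, so $\Psi$ extends linearly to all finitely supported signed measures on $(0,\infty)$. Thus $\Psi(W)=\E\psi(W)$ for simple $W$, where $\psi:(0,\infty)\to\mathbb R$ and $\psi(1)=0$.

Fix $a>0$ and a simple $W$. Choose a simple $W'$ of mean $1$, independent of $W$, with $\P(W'=a)>0$. Let $W''$ equal $W$ on $\{W'=a\}$ and $1$ elsewhere. The identity $\Psi(W'W'')=\Psi(W')+\Psi(W'')$ says that $\E h(a,W)=0$, where
\[ h(a,w)=\psi(aw)-\psi(a)-\psi(w). \]
Taking two-valued $W$ shows that $h(a,w)/(w-1)$ does not depend on $w\ne1$. By symmetry, $h(a,w)=k(a-1)(w-1)$ for a constant $k$. Replacing $\psi(w)$ by $\psi(w)-k(w-1)$ does not change $\Psi$, and it makes $h=0$. If $W$ takes the values $1\pm u$ with equal probability, then $\psi(1-u^2)=2\Psi(W)\ge0$. So $\psi$ is a homomorphism that is non-negative on $(0,1]$. Hence $\psi=-c\log$ with $0\le c<\infty$.

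\case{Step 3: other variables.} Let $\log W$ be bounded, and cut $(0,\infty)$ into the intervals $[e^{j\epsilon},e^{(j+1)\epsilon})$. Let $W'$ be the conditional expectation of $W$ given the interval containing it. Let $W''$ be a random endpoint of that interval with $\E[W''\mid W]=W$. Both are simple, and their logarithms are within $\epsilon$ of $\log W$. By \eqref{dpi}, $\Psi(W')\le\Psi(W)\le\Psi(W'')$. Letting $\epsilon\to0$ gives $\Psi(W)=-c\,\E\log W$.

For general $W$, take conditional expectations $V_k\to W$ along an increasing sequence of finite $\sigma$-algebras. Then $\Psi(W)\ge-c\,\E\log V_k$ for each $k$. Fatou's lemma, applied to $V_k-1-\log V_k\ge0$, finishes the proof.
\end{proof}

\subsection{The excess over relative entropy}

In this subsection we assume that $\Phi(1)=\infty$ and that the constant $c$ of Lemma~\ref{bounded} is finite. Let $\cM$ be the class of real variables $L$ with $\E e^{-L}<\infty$. For $L\in\cM$, the variable $\bar L=L+\log\E e^{-L}$ is exact. Define
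\[ \Delta(L)=\begin{cases}\Phi(\bar L)-c\,\E\bar L&\text{if }\Phi(\bar L)<\infty,\\ \infty&\text{otherwise.}\end{cases} \]
Then $\Delta$ is non-negative, vanishes on bounded variables, and is unchanged by adding constants. On exact variables, $\Phi=c\,\E+\Delta$.

\begin{lem}\label{excess}
Let $L\in\cM$.
\begin{enumerate}
\item $\Delta$ is an affine function of the law, and $\Delta(L)=\Delta(L\one_A)+\Delta(L\one_{A^c})$ for every event $A$.
\item $\Delta(L+B)=\Delta(L)$ for every bounded $B$.
\item If $M$ is real and $\E[e^{-M}\mid L]$ lies between two positive constants, then $\Delta(L+M)=\Delta(L)+\Delta(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
When $\E[e^{-M}\mid L]=1$, we have $\overline{L+M}=\bar L+M$, and (3) follows from Lemma~\ref{Phi}(2). We use only this special case in proving (1) and (2).

(1) Let $L_0,L_1\in\cM$, and let $J\in\{0,1\}$ be independent of them. Then $L_J$ is the sum of a bounded function of $J$ and of $\bar L_J$, and $\E[e^{-\bar L_J}\mid J]=1$. So $\Delta(L_J)=\Delta(\bar L_J)$. On exact variables $\Delta$ is affine, because $\Phi$ and $\E$ are. For the second claim, observe that the equal mixture of the laws of $L$ and $0$ is also the equal mixture of the laws of $L\one_A$ and $L\one_{A^c}$.

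(2) Adding a constant, we may assume $B\ge0$. Fix $0<\lambda<1$. Let $M=B$ on an independent event of probability $\lambda$, and let $M=-\log\frac{1-\lambda e^{-B}}{1-\lambda}$ elsewhere. Then $M$ is bounded and $\E[e^{-M}\mid L,B]=1$. By (1),
\[ \Delta(L)=\Delta(L+M)\ge\lambda\,\Delta(L+B). \]
Let $\lambda\to1$, and then exchange the roles of $L$ and $L+B$.

(3) By (2), we may replace $M$ by $M+\log\E[e^{-M}\mid L]$.
\end{proof}

\begin{lem}\label{positive}
Let $U,V\in\cR$ be finite.
\begin{enumerate}
\item If $L\in\cM$ and $\Delta(L)<\infty$, then $\Delta(L+U)=\Delta(L)+\Delta(U)$.
\item If $U\le V$, then $\Delta(U)\le\Delta(V)$.
\item If $-U\in\cM$ and $\Delta(-U)<\infty$, then $\Delta(-U)=\Delta(U)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A$ be an independent event of probability $\frac12$. Then $\E[e^{-U\one_A}\mid L]\in[\frac12,1]$, so Lemma~\ref{excess} gives
\[ \tfrac12\Delta(L+U)+\tfrac12\Delta(L)=\Delta(L+U\one_A)=\Delta(L)+\tfrac12\Delta(U). \]

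(2) Put $M=V\one_{\{\xi\le U\}}-U$. Then $\E[e^{-M}\mid U,V]=1+(e^U-1)e^{-V}\in[1,2]$. Hence
\[ \Delta(U)\le\Delta(U+M)=\Delta(V\one_{\{\xi\le U\}})\le\Delta(V). \]

(3) Apply (1) with $L=-U$.
\end{proof}

We can now define the pair. Put $\tau(U)=c\,\E U+\Delta(U)$ for finite $U\in\cR$, and $\tau(U)=\infty$ otherwise. By Lemma~\ref{positive}(1) and (2), $\tau$ is a trace, and $\tau(1)=c$. For finite $U\in\cR$, write
\[ U^\flat=U\one_{\{\xi>U\}}. \]
Since $\E[e^{U^\flat}\mid U]=2-e^{-U}\in[1,2]$, we have $-U^\flat\in\cM$. Let $N$ be the class of finite $U\in\cR$ with $\Delta(-U^\flat)<\infty$. By Lemma~\ref{positive}(3),
\begin{equation}\label{zero}
U\in N\quad\Longrightarrow\quad\Delta(-U^\flat)=\Delta(U^\flat)=0.
\end{equation}

\begin{lem}\label{key}
For finite $U,V\in\cR$, we have $U+V\in N$ if and only if both $U\in N$ and $V\one_{\{\xi>U\}}\in N$.
\end{lem}

\begin{proof}
Use the same $\xi$ for $U^\flat$ and $(U+V)^\flat$. Then $-(U+V)^\flat=-U^\flat+M$, where
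\[ M=U\one_{\{U<\xi\le U+V\}}-V\one_{\{\xi>U+V\}}. \]
Condition on $U$, $V$ and $\one_{\{\xi>U\}}$. The conditional mean of $e^{-M}$ is $1$ on $\{\xi\le U\}$, and it is $1+e^{-U}(1-e^{-V})\in[1,2]$ on $\{\xi>U\}$. Lemma~\ref{excess} therefore gives
\[ \Delta(-(U+V)^\flat)=\Delta(-U^\flat)+\Delta(U\one_{\{U<\xi\le U+V\}})+\Delta(-V\one_{\{\xi>U+V\}}). \]
If $U\notin N$, the first term on the right is infinite. If $U\in N$, the first two terms vanish, by \eqref{zero} and Lemma~\ref{positive}(2). Finally, $V\one_{\{\xi>U+V\}}$ has the same law as $(V\one_{\{\xi>U\}})^\flat$, formed with a fresh exponential variable. Indeed, given $(U,V)$, each equals $V$ with probability $e^{-U-V}$ and is zero otherwise.
\end{proof}

\begin{prop}\label{hard}
The pair $(\tau,N)$ is admissible, and $D=D_{\tau,N}$.
\end{prop}

\begin{proof}
By Lemma~\ref{key}, $N$ is closed downwards. If $U,V\in N$, it follows that $V\one_{\{\xi>U\}}\in N$, and so $U+V\in N$. Thus $N$ is an ideal.

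For (A1), suppose $\tau(U)<\infty$. Lemmas~\ref{excess}(3) and~\ref{positive}(2) give
\[ \Delta(U)+\Delta(-U^\flat)=\Delta(U-U^\flat)\le\Delta(U)<\infty, \]
so $U\in N$.

For (A2), let $U\in N$ and put $V=U\wedge\xi'\in N$. Then $\tau(V^\flat)<\infty$, by \eqref{zero} and because $V^\flat\le\xi$. For $u>0$,
\[ \P(V^\flat>u)\ge\P(U>u,\ \xi>\xi'>u)=\tfrac12e^{-2u}\,\P(U>u)\ge\tfrac12\P(U\wedge\xi>2u). \]
Lemma~\ref{trace} gives $\tau(U\wedge\xi)\le4\tau(V^\flat)<\infty$.

For (A3), the hypotheses force $V$ to be finite. Then $U+V\in N$ by Lemma~\ref{key}, and hence $V\in N$.

It remains to compare the divergences. If $p\not\sim r$, both are infinite, by Lemma~\ref{bounded} and the definitions of $\tau$ and $N$. If $p\sim r$, then $\ell=\ell_{p,r}$ is exact under $p$, and Lemma~\ref{excess}(1) gives
\[ D(p,r)=c\,\E_p\ell+\Delta(\ell^+)+\Delta(-\ell^-), \]
with all laws taken under $p$. Let $U$ have the law of $\ell^-$ under $r$. Since $p=e^{\ell}r$, the variable $U^\flat$ has the law of $\ell^-$ under $p$. So the last term is $0$ if $\ell^-\in N_r$, and it is $\infty$ otherwise. In the first case $D(p,r)=\tau_p(\ell^+)-c\,\E_p\ell^-$, which is $D_{\tau,N}(p,r)$ by Lemma~\ref{welldef}.
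\end{proof}

\subsection{The classification}

For comparison, here is the theorem that we strengthen.

\begin{thm}[\cite{BF14} for $\Fins$, \cite{GP23} for $\Sbs$]\label{old}
A lower semicontinuous, convex linear functor that vanishes on $\FP$ equals $c\RE$ for some $c\in[0,\infty]$.
\end{thm}

\begin{thm}[Classification]\label{main}
The functors $F:\Sbs\to[0,\infty]$ that are finite on $\FP$ are exactly the sums
\[ F=\RE_{\tau,N}+\partial\phi, \]
where $(\tau,N)$ is an admissible pair and $\phi$ is a potential. The functor determines $\tau$, $N$ and $\phi$. It vanishes on $\FP$ if and only if $\phi=0$.
\end{thm}

\begin{proof}
By Theorem~\ref{func}, every such sum is a functor that is finite on $\FP$.

Conversely, decompose $F$ as in Proposition~\ref{split}. If $\Phi(1)<\infty$, apply Proposition~\ref{easy}. If $\Phi(1)=\infty$, let $c$ be as in Lemma~\ref{bounded}. When $c=\infty$, we have $D=\infty\cdot S$, which comes from the admissible pair $(\infty\cdot\E,\{0\})$. When $c<\infty$, apply Proposition~\ref{hard}.

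In any such decomposition, $\phi(X,p)=F(!_p,p)$. This gives the last assertion and the uniqueness of $\phi$. The pair is then unique by Proposition~\ref{inj}.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{finite}
Let $F:\Sbs\to[0,\infty]$ be any functor that is finite wherever $\RE$ is finite. Then there are $c\in[0,\infty)$ and a potential $\phi$ such that $F=c\RE+\partial\phi$ wherever $\RE$ is finite. If $c>0$, this holds on all morphisms.
\end{cor}

\begin{proof}
Theorem~\ref{main} applies, since $\RE$ vanishes on $\FP$. We have $c=\tau(1)<\infty$ by Lemma~\ref{welldef}. By \eqref{test}, $N=\cR$ and $\tau$ is finite on integrable variables.

Given an integrable $U$, choose $n_k$ so that $V=\sum_k(U-n_k)^+$ is integrable. Then $\sum_k\tau((U-n_k)^+)\le\tau(V)<\infty$, so $\tau(U)=c\,\E U$ by Lemma~\ref{trace}(3). Thus $D_{\tau,N}=cS$ wherever $S$ is finite. The last assertion follows from $D_{\tau,N}\ge cS$.
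\end{proof}

\begin{cor}\label{axioms}
Let $F:\Sbs\to[0,\infty]$ be a functor that vanishes on $\FP$.
\begin{enumerate}
\item If $F$ is lower semicontinuous, then $F=c\RE$ for some $c\in[0,\infty]$.
\item If $F$ is convex linear, then $F$ is one of
\begin{equation}\label{list}
c\RE\quad(0\le c\le\infty),\qquad c\RE+I_\sim\quad(0\le c<\infty),\qquad I_\ll.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Write $F=\RE_{\tau,N}$, $D=D_{\tau,N}$ and $c=\tau(1)$. By Lemma~\ref{welldef} we may assume $c<\infty$.

(1) Given $p$ and $r$, put $m=\frac12(p+r)$, $p_n=(1-\frac1n)p+\frac1nm$ and $r_n=(1-\frac1n)r+\frac1nm$. The pair $(p_n,r_n)$ has bounded log-likelihood ratio, and $S(p_n,r_n)\le S(p,r)$ by convexity. Therefore
\[ cS(p,r)\le D(p,r)\le\liminf_ncS(p_n,r_n)\le cS(p,r). \]

(2) Let $U$ be finite, with test pair $(\alpha,\beta)$. On each fibre of the projection to $\Omega$, both conditional measures charge both points, so $D=cS$ there. Convex linearity gives $D(\alpha,\beta)=cS(\alpha,\beta)$ and $D(\beta,\alpha)\le c\log2$. By \eqref{test}, $\tau(U)=c\,\E U$ and $U\in N$.

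So $N$ is either $\cR$ or the ideal of finite variables. By Lemma~\ref{trace}(4), $\tau$ is either $0$, in which case $N=\cR$ and $F=0$, or the trace $\tau_c$ of Example~\ref{supports}. These possibilities give \eqref{list}.
\end{proof}

\begin{cor}\label{anyone}
Let $F:\Sbs\to[0,\infty]$ be a functor that vanishes on $\FP$. Suppose that it takes the value $\log2$ on the morphism $(\{0,1\},\delta_0)\to(1,\delta)$ with uniform hypothesis. Then $F\ge\RE$, and the following are equivalent:
\begin{enumerate}
\item $F=\RE$;
\item $F$ is finite wherever $\RE$ is finite;
\item $F$ is convex linear;
\item $F$ is lower semicontinuous.
\end{enumerate}
\end{cor}

\begin{proof}
For this morphism, $\ell^-$ is infinite with positive probability under the hypothesis. So the normalization says that $N=\cR$ and $\tau(1)=1$. Now use Lemma~\ref{welldef} and Corollaries~\ref{finite} and~\ref{axioms}.
\end{proof}

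By Example~\ref{dixmier}, these equivalent conditions are not automatic. On finite sets, however, the same arguments show that convex linearity is.

\begin{cor}\label{finstat}
The functors $\Fins\to[0,\infty]$ that vanish on optimal hypotheses are exactly the restrictions of those in \eqref{list}.
\end{cor}

\begin{proof}
For such a functor, $D(p,r)=F(!_p,r)$ is non-negative and satisfies \eqref{chain} on finite sets. The proof of Lemma~\ref{Phi} then defines $\Phi$ on the simple members of $\cL$ and establishes (1)--(3) for them. One only has to replace $T$ by a finite subset containing $0$, $-\infty$ and the values of the variables being compared.

If $\Phi(1)=\infty$, the proof of Lemma~\ref{bounded} up to the end of Step 2 uses only simple variables. It gives $\infty\cdot\RE$ or $c\RE+I_\sim$.

If $c=\Phi(1)<\infty$, the proof of Lemma~\ref{trace} shows that $\Phi(U)=c\,\E U$ for finite simple $U\ge0$. It also shows that, on simple members of $\cR$, either $\Phi$ is identically zero or it is infinite on every variable that is not finite. Since $\Phi(L)+\Phi(L^-)=\Phi(L^+)$, we obtain $c\RE$ or $I_\ll$.
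\end{proof}

\section{Conclusions and Further Directions}

We have described every functor on $\Sbs$ that is finite on optimal hypotheses. Once coboundaries are removed, functoriality forces the value to be a trace of the log-likelihood ratio. The regularity conditions of Theorem~\ref{old} serve only to exclude singular traces and restricted domains.

We have not classified the functors that are infinite somewhere on $\FP$, and they need not decompose in the same way. For instance, put $F(f,s)=\infty$ if $f$ has an uncountable fibre. Otherwise put $F=\RE$ if $X$ is countable and $F=2\RE$ if it is not. This is a functor, because the maps underlying morphisms are surjective. It is not the sum of some $\RE_{\tau,N}$ and a term independent of the hypothesis. Such a term would vanish on maps with countable fibres, and the projections $\{0,1\}\to1$ and $[0,1]\times\{0,1\}\to[0,1]$ would then require both $\tau(1)=1$ and $\tau(1)=2$.

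A natural next question is the non-commutative one. Our proof rests on the additivity of log-likelihood ratios in Lemma~\ref{sum}, and we do not know whether finiteness can replace lower semicontinuity in the theorem of~\cite{Lon26}.

\end{document}
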